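\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kb}{\overline K}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\eop}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\begin{document}

\begin{center}
{\large Mumford's relation for threefolds, hyperk\"ahler manifolds\\
and semiorthogonal components.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.2in

\noindent
Abstract: {\em Esnault conjectured that every Gauss--Manin bundle has torsion
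Chern classes in the Chow ring. We prove this for all families of threefolds
not of general type, of projective hyperk\"ahler manifolds, and of fourfolds
with trivial canonical bundle. We also prove the corresponding relation for the
Hochschild complex of any semiorthogonal component of a smooth projective
family.}

\section{Introduction.}
We work over $\C$, and all Chow rings have rational coefficients. Consider an
abelian scheme $f$ with Hodge bundle $\mathbb E$, and a rigidified symmetric
relatively ample line bundle $\mathcal L$ whose direct image has rank $d$. The
key formula of Moret-Bailly and Faltings--Chai \cite{FC} reads
\[ c_1(f_*\mathcal L)=-\frac d2\,c_1(\mathbb E), \]
and Kouvidakis \cite{K} bounds the torsion in its integral version. The formula
is the codimension one part of a Riemann--Roch identity. Van der Geer \cite{G}
showed that the remaining parts give
\[ c(\mathbb E)\,c(\mathbb E^\vee)=1, \]
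a relation which Mumford \cite{M} had found for curves.

This relation says that the first de Rham bundle has trivial Chern classes, and
in that form it makes sense for any family. Let $f:\mathcal X\lra U$ be a smooth
projective morphism with connected fibers, over a smooth connected
quasi-projective base. Put $\cH^i=R^if_*\Omega^\bullet_{\mathcal X/U}$ and let
$b_i$ be its rank. A smooth projective compactification $S$ of $U$ is called
{\em good} if $S\setminus U$ is a simple normal crossing divisor.
{\em Esnault's conjecture}, see \cite{E} and the introduction of \cite{IS}, is
the assertion that for every $i$
\[ \ch(\cH^i)=b_i \ \mbox{ in } \CH(U), \qquad
   \ch(\overline{\cH}{}^i)=b_i \ \mbox{ in } \CH(S). \]
The second equality concerns any good compactification along which the monodromy
is unipotent, and $\overline{\cH}{}^i$ is Deligne's canonical extension.

Esnault and Viehweg \cite{EV} proved the conjecture for $i=1$. Iyer and Simpson
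\cite{IS} proved it for the alternating sum of the $\cH^i$. They deduced it for
families of surfaces, where the first equality had been observed in \cite{BE}.
Some families of moduli spaces are treated in \cite{BI}, and the universal
integral relations for the alternating sum are determined in \cite{BZ}. In
relative dimension three these results give a single relation between $\cH^2$
and $\cH^3$, and the problem is to separate the two bundles. We prove

\begin{theor}\label{A}
Esnault's conjecture holds for every family of threefolds which are not of
general type. It also holds for every family of threefolds with $h^{3,0}=0$ or
with $h^{2,0}\le 1$.
\end{theor}

\noindent
In higher dimension we obtain

\begin{theor}\label{B}
Esnault's conjecture holds for $f$ if its geometric generic fiber is one of the
following:
\begin{enumerate}
\item an irreducible holomorphic symplectic manifold, of any dimension and any
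deformation type;
\item a fourfold with trivial canonical bundle;
\item a uniruled fourfold, provided that the base of its maximal rationally
connected fibration is not a threefold of general type.
\end{enumerate}
\end{theor}

\noindent
The last result decomposes the derived category of the family instead of its
cohomology. It needs no hypothesis on the fibers.

\begin{theor}\label{C}
Let $\mathcal A$ be a component of a $U$-linear semiorthogonal decomposition of
$D^b(\mathcal X)$, and let $HH(\mathcal A/U)$ be its relative Hochschild complex.
Then
\[ \ch_j HH(\mathcal A/U)=0 \ \mbox{ in } \CH^j(U) \quad \mbox{for all } j>0. \]
\end{theor}

These theorems fall short of the full conjecture. Already in dimension three, we
do not settle the case of fibers of general type with $h^{3,0}\ge1$ and
$h^{2,0}\ge2$.

Theorems \ref{A} and \ref{B} are deduced from the theorems of \cite{EV} and
\cite{IS}, applied to auxiliary varieties over the algebraic closure of $\C(U)$.
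The main step is Proposition \ref{fibration}. The division of threefolds by
Kodaira dimension follows the pattern of Tankeev's work on the Lefschetz standard
conjecture \cite{T}. The reduction of a hyperk\"ahler manifold to its second
cohomology and its Kuga--Satake variety is a standard use of \cite{D3},
\cite{LL} and \cite{Ve}. The proof of Theorem \ref{C} is independent of the rest.

\section{Local systems and Chern characters.}
Our auxiliary varieties will be defined only over a cover of $U$, and they may
degenerate inside $U$. We first fix a language in which this causes no loss. Let
$K=\C(U)$ and let $\Kb$ be an algebraic closure of $K$.

\subsection{Germs of local systems.}
A {\em model} is a smooth connected quasi-projective variety $U'$, with a
dominant generically finite morphism to $U$ and a $K$-embedding
$\C(U')\subset\Kb$. Any two models are dominated by a third. The same is true of
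pairs $(U',S')$, where $S'$ is a good compactification of a model $U'$.

A {\em germ} is a complex local system on a model, whose monodromy at infinity
becomes unipotent on a further model. We identify a germ with its pull backs to
further models. In particular, a local system with finite monodromy defines a
constant germ. Let $R$ be the Grothendieck ring of germs.

On local systems which are unipotent at infinity, the canonical extension is an
exact tensor functor, and it commutes with pull back by morphisms of pairs; see
\cite[II.5]{D1}. Taking its Chern character gives a ring homomorphism
\[ \ch : R\lra \varinjlim_{(U',S')}\CH(S'). \]
The transition maps are injective, because $p_*p^*=\deg p$ for a proper
surjective generically finite morphism $p$ of smooth varieties. For $v,w\in R$
we write
\[ v\equiv w \quad \mbox{if} \quad \ch_j(v)=\ch_j(w) \ \mbox{ for all } j>0. \]

\begin{lem}\label{formal}
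\begin{enumerate}
\item The classes $v\equiv0$ form a subring of $R$ which contains the constant
germs and is stable under duality. If a germ $V$ satisfies $V\equiv0$, so do its
exterior powers.
\item If $mv\equiv0$ for an integer $m\ne0$, then $v\equiv0$. If a germ $V$
satisfies $V\otimes V\equiv0$, then $V\equiv0$.
\item If $R^if_*\C\equiv0$, then both equalities of Esnault's conjecture hold in
degree $i$.
\end{enumerate}
\end{lem}

\pf Part 1 and the first statement of part 2 are formal properties of the Chern
character. Suppose $V$ has rank $r>0$ and $V\otimes V\equiv0$. Then
$(\ch V-r)(\ch V+r)=0$, and the second factor is a unit.

For part 3, let $S$ be a good compactification of $U$. Choose a pair $(U',S')$ on
which $R^if_*\C$ is unipotent at infinity and such that $U'\to U$ extends to
$p:S'\to S$. Let $\mathcal V$ be the canonical extension on $S'$, so that
$\ch\mathcal V=b_i$. Over $p^{-1}(U)$ the bundle $p^*\cH^i$ is an extension with
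zero residues, and the Gauss--Manin connection is regular. Hence
$p^*\cH^i=\mathcal V$ there. Pushing forward by the proper map $p^{-1}(U)\to U$
gives the first equality. If the monodromy is already unipotent along
$S\setminus U$, then $\mathcal V=p^*\overline{\cH}{}^i$, and pushing forward by
$p$ gives the second. \eop

\subsection{Cohomology of varieties over $\Kb$.}
Any finite diagram of quasi-projective $\Kb$-varieties spreads out over a model.
After shrinking the model, the families involved are topologically locally
trivial \cite{Vd}. Their fiberwise Betti cohomology groups are then local
systems, which we denote by $H^i(Y)$ and $H^i_c(Y)$. We use the same notation for
cohomology with coefficients in a Gauss--Manin system on $Y$. Topological and
Hodge theoretic statements about $\Kb$-varieties always refer to such a spreading
out. Exact sequences and Leray spectral sequences become sequences of local
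systems on the model.

By a {\em variation} we mean a polarizable variation of rational Hodge structure
on a model, whose monodromy preserves a lattice. It is quasi-unipotent at
infinity by the monodromy theorem, and unipotent at infinity on the cover which
trivializes the lattice modulo $3$. So it defines a germ. The weight graded
pieces of $H^i(Y)$ and $H^i_c(Y)$ are variations. Hence these local systems, and
all their subquotients, also define germs.

\subsection{Variations of small level - Euler characteristics.}
In our notation, the two results on which we build are the following.
\begin{itemize}
\item (Esnault--Viehweg \cite{EV}.) A variation $V$ of Hodge type
$\{(1,0),(0,1)\}$ satisfies $V\equiv0$.
\item (Iyer--Simpson \cite[Theorem 1.1]{IS}.) A smooth projective $\Kb$-variety
$Y$ satisfies $\sum_i(-1)^iH^i(Y)\equiv0$.
\end{itemize}
The second is stated in \cite{IS} for parabolic bundles. These are the canonical
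extensions when the monodromy is unipotent.

\begin{lem}\label{level}
\begin{enumerate}
\item If all the Hodge types $(p,q)$ of a variation $V$ satisfy $|p-q|\le1$, then
$V\equiv0$.
\item Let $V'\subset V$ be variations of weight $i\le3$, with Hodge types
$p,q\ge0$ and with the same $(i,0)$ part. Then $V'\equiv V$.
\end{enumerate}
\end{lem}

\pf In odd weight, part 1 is the theorem of Esnault and Viehweg, up to a Tate
twist. In even weight the polarization is definite, so the monodromy is finite.
Part 2 follows by applying part 1 to $V/V'$. \eop

\begin{lem}\label{euler}
Let a finite group $G$ act on a smooth quasi-projective $\Kb$-variety $Y$. Then
$\chi(Y)^G:=\sum_i(-1)^iH^i(Y)^G\equiv0$.
\end{lem}

\pf The class $\chi_c=\sum(-1)^iH^i_c$ is additive over decompositions into
locally closed subsets. By resolution of singularities and induction on the
dimension, $\chi_c$ of any variety is an integral combination of the classes
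$\chi_c$ of smooth projective varieties. Hence $\chi_c(Y/G)\equiv0$. Now use
$H^i_c(Y/G)=H^i_c(Y)^G$ and Poincar\'e duality on $Y$. \eop

Let $X$ be smooth, projective and connected of dimension $n$. Then
$H^0(X)\equiv H^1(X)\equiv0$, and $H^i(X)\cong H^{2n-i}(X)$ by hard Lefschetz.
The alternating sum therefore gives
\begin{equation}\label{low}
\begin{array}{ll}
H^2(X)\equiv0 & \mbox{if } n=2,\\
H^3(X)\equiv2H^2(X) & \mbox{if } n=3,\\
H^4(X)\equiv2H^3(X)-2H^2(X) & \mbox{if } n=4.
\end{array}
\end{equation}

\begin{lem}\label{open}
Let $Y$ be a smooth connected quasi-projective $\Kb$-variety.
\begin{enumerate}
\item If $V\subset H^1(Y,\Q)$ is a local subsystem whose fibers are mixed Hodge
substructures, then $V\equiv0$.
\item If $X$ is smooth, projective and birational to $Y$, then
$H^2(Y)\equiv H^2(X)$. If $Y$ is projective, then also $H^3(Y)\equiv H^3(X)$.
\end{enumerate}
\end{lem}

\pf The graded pieces of $H^1(Y)$ have types $(1,0)$, $(0,1)$ and $(1,1)$, so
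part 1 follows from Lemma \ref{level}.

Two birational smooth projective varieties are dominated by a third, and pull
back is injective on cohomology and bijective on holomorphic forms. Thus Lemma
\ref{level} proves part 2 for projective $Y$. For general $Y$ we may then take
$X$ to be a good compactification of $Y$. By \cite{D2}, restriction maps $H^2(X)$
onto $W_2H^2(Y)$, with kernel spanned by the boundary divisors. The other graded
pieces of $H^2(Y)$ have types $(2,1)$, $(1,2)$ and $(2,2)$. Lemma \ref{level}
applies to these pieces and to the kernel. \eop

\subsection{Variations of K3 type.}

\begin{prop}\label{K3}
A variation $V$ of weight $2$, with Hodge types $p,q\ge0$ and $h^{2,0}\le1$,
satisfies $V\equiv0$.
\end{prop}

\pf By Lemma \ref{level} we may assume that $h^{2,0}=1$. Adding a constant
summand $\Q(-1)$ if necessary, we may assume that $V$ has odd rank $r=2m+1$. Let
$C$ be the even Clifford algebra of one fiber of $V$. Then $C\otimes\C$ is the
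algebra of matrices of size $2^m$.

We use the Kuga--Satake construction in families \cite[\S\S5--6]{D3}. On a finite
\'etale cover, it gives a variation $W$ of type $\{(1,0),(0,1)\}$ with an action
of $C$, such that $\operatorname{End}_C(W)\cong\Lambda^{\rm even}V$ as local
systems. We can write $W\otimes\C=\Sigma^{\oplus2^m}$, and then
\[ \Lambda^{\rm even}V\otimes\C\cong\Sigma\otimes\Sigma^\vee . \]
Since $W\equiv0$, we get $\Sigma\equiv0$ and $\Lambda^{\rm even}V\equiv0$. The
germ $V$ is self-dual of odd rank with constant determinant, so
$\Lambda^{\rm odd}V\cong\Lambda^{\rm even}V$. Hence $\Lambda^\bullet V\equiv0$.

We recover $V$ from its exterior algebra by the device of \cite[Lemma 2.1]{EV}.
If $x_1,\ldots,x_r$ are the Chern roots of the canonical extension of $V$, then
$\prod_j(1+e^{x_j})=2^r$. Taking logarithms,
\[ \sum_j\Big(\frac{x_j}2+\log\cosh\frac{x_j}2\Big)=0. \]
For $k\ge1$, the coefficient of $x^{2k}$ in $\log\cosh(x/2)$ is a nonzero
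multiple of the Bernoulli number $B_{2k}$. Thus $\ch_{2k}(V)=0$. The odd
components vanish because $V$ is self-dual. \eop

\section{Fibrations.}
Until Section \ref{nc}, all varieties are defined over $\Kb$. This field is
abstractly isomorphic to $\C$, so the classification theory of complex varieties
applies to them. We write $q=h^{1,0}$.

\subsection{The second cohomology of a fibration.}
For an abelian scheme $a:A\lra Z$ we put $\V_A=R^1a_*\Q$. For a Gauss--Manin
system $\V$ on $Z$ we put $\chi(Z,\V)=\sum(-1)^iH^i(Z,\V)$.

\begin{lem}\label{curve}
Let $Z$ be a smooth curve and let $A\lra Z$ be an abelian scheme of relative
dimension $2$. Then $\chi(Z,\V_A)\equiv0$.
\end{lem}

\pf The inversion of $A$ acts on $R^ja_*\Q=\Lambda^j\V_A$ by $(-1)^j$, and a
polarization identifies $\Lambda^3\V_A$ with $\V_A$. The Leray spectral sequence
gives
\[ \chi(A)^{\{\pm1\}}-\chi(A)=\chi(Z,\V_A)+\chi(Z,\Lambda^3\V_A)
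   =2\chi(Z,\V_A). \]
The left hand side is $\equiv0$ by Lemma \ref{euler}. \eop

Over a base of higher dimension, the Euler characteristic no longer isolates
$H^1$. For elliptic curves we use instead that their moduli space is a curve.

\begin{lem}\label{elliptic}
Let $E\lra Z$ be an elliptic curve over a smooth connected variety of any
dimension. There is a dense open subset $Z^\circ\subset Z$ such that
$H^1(Z^\circ,\V_E)\equiv0$.
\end{lem}

\pf We distinguish two cases, according to the $j$-invariant of $E$.

\vskip.1in\noindent
{\bf Constant $j$-invariant.} Let $E_0$ be the elliptic curve over $\Kb$ with
this invariant. Over a suitable $Z^\circ$, the curve $E$ becomes constant on a
connected \'etale Galois cover $Z'$, whose group $G$ is a subgroup of
$\operatorname{Aut}(E_0)$. Thus
\[ H^1(Z^\circ,\V_E)=\big(H^1(Z')\otimes H^1(E_0)\big)^G. \]
If $|G|\le2$, this is the tensor product of $H^1(E_0)$ with a rational eigenspace
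of $G$ in $H^1(Z')$. Both factors are $\equiv0$ by Lemma \ref{open}.

Otherwise $G$ is cyclic of order $3$, $4$ or $6$, and $j(E_0)$ is $0$ or $1728$.
Then $E_0$ is defined over $\C$, so the germ $H^1(E_0)$ is constant. It is the sum
of the two faithful characters $\psi$ and $\bar\psi$ of $G$. Our germ is
therefore isomorphic to $H^1(Z')_\psi\oplus H^1(Z')_{\bar\psi}$. This sum is
defined over $\Q$, since $\psi$ and $\bar\psi$ form a full Galois orbit. Lemma
\ref{open} applies again.

\vskip.1in\noindent
{\bf Nonconstant $j$-invariant.} Let $Z'\lra Z$ be a connected component of the
scheme of symplectic level $3$ structures on $E$. It is a Galois cover with group
$G\subset SL_2(\mathbb Z/3)$. The classifying map from $Z'$ to the modular curve
$Y(3)$ is dominant and $G$-equivariant.

Let $C$ be the normalization of $Y(3)$ in the algebraic closure of its function
field inside $\Kb(Z')$. The group $G$ acts on $C$, and we obtain an equivariant
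map $h:Z'\lra C$ with connected general fiber. Replace $C$ by a $G$-stable affine
open subset over which $h$ is smooth and topologically locally trivial. Replace
$Z'$ by the preimage of this subset, and put $Z^\circ=Z'/G$.

Let $E'\lra C$ be the pull back of the universal curve, and put $\V=\V_{E'}$. The
group $G$ acts on $E'$, and the pull backs of $E$ and $E'$ to $Z'$ are
equivariantly isomorphic. So $H^1(Z^\circ,\V_E)=H^1(Z',h^*\V)^G$. Since $C$ is an
affine curve, the Leray spectral sequence of $h$ gives a $G$-equivariant exact
sequence
\begin{equation}\label{leray}
0\lra H^1(C,\V)\lra H^1(Z',h^*\V)\lra T\lra0,
\qquad T=H^0(C,\V\otimes R^1h_*\Q).
\end{equation}
We treat the $G$-invariants of the two outer terms separately.

The monodromy of $\V$ along $C$ has finite index in $SL_2(\mathbb Z)$. In
particular $H^0(C,\V)=0$, and the Leray spectral sequence of $E'\lra C$ gives
\[ \chi(E')^G=2\chi(C)^G+H^1(C,\V)^G. \]
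By Lemma \ref{euler}, $H^1(C,\V)^G\equiv0$.

We claim that $T$ has finite monodromy over the model. We may suppose $C$ small
enough for the weight filtration of $R^1h_*\Q$ to be a filtration by local
systems. Its first step $W$ is a polarizable variation of type $\{(1,0),(0,1)\}$,
and the quotient by $W$ has finite monodromy. The system $\V$ has no invariants
on any finite cover of $C$, so this quotient contributes nothing to $T$. As $\V$
is self-dual, we get $T\cong\operatorname{Hom}_C(\V,W)$.

Choose a point $c\in C(\Kb)$. By the theorem of the fixed part \cite[\S4.1]{D2},
$T$ is a subvariation of the weight zero variation
$\operatorname{Hom}(\V_c,W_c)$. The evaluation map $T\otimes\V_c\lra W_c$ is a
morphism of Hodge structures. It is injective, because $\V$ is absolutely
irreducible. If the type $(p,-p)$ occurs in $T$, then both $(p+1,-p)$ and
$(p,1-p)$ occur in $W_c$, which forces $p=0$. So $T$ has type $(0,0)$, and the
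claim follows.

Hence $T^G\equiv0$. Taking $G$-invariants in (\ref{leray}) finishes the proof.
\eop

\begin{prop}\label{fibration}
Let $g:X\lra Z$ be a surjective morphism with connected fibers between smooth
connected projective varieties, and let $F$ be a general fiber. Assume that
$h^{2,0}(F)\le1$. Assume also that $q(F)\le1$, or that $q(F)=2$ and $\dim Z=1$.
Then $H^2(X)\equiv H^2(Z)$.
\end{prop}

\pf Choose a dense affine open subset $Z^\circ\subset Z$ over which $g$ is
smooth, and let $X^\circ=g^{-1}(Z^\circ)$. Let $A\lra Z^\circ$ be the relative
Albanese variety, so that $R^1g_*\Q=\V_A$ on $Z^\circ$. If $q(F)=1$, shrink
$Z^\circ$ as in Lemma \ref{elliptic}. The Leray spectral sequence of a smooth
projective morphism degenerates \cite[\S4.1]{D2}. Hence in $R$ we have
\[ H^2(X^\circ)=H^2(Z^\circ)+H^1(Z^\circ,\V_A)+H^0(Z^\circ,R^2g_*\Q). \]
By Lemma \ref{open}, it suffices to show that the last two terms are $\equiv0$.

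By the theorem of the fixed part, the last term is the image of
$H^2(X)\lra H^2(F)$. This is a variation with $h^{2,0}\le1$, so Proposition
\ref{K3} applies to it.

The middle term vanishes if $q(F)=0$, and it is $\equiv0$ by our choice of
$Z^\circ$ if $q(F)=1$. If $q(F)=2$, then $Z^\circ$ is an affine curve, and Lemma
\ref{curve} gives $H^1(Z^\circ,\V_A)\equiv H^0(Z^\circ,\V_A)$. The latter germ is
$H^1(X^\circ)/H^1(Z^\circ)$, which is $\equiv0$ by Lemma \ref{open}. \eop

\subsection{Threefolds - Proof of Theorem A.}
Let $X$ be the geometric generic fiber of $f$. It has the same Hodge numbers and
plurigenera as a very general fiber. By Lemma \ref{formal} and (\ref{low}), it is
enough to prove one of the two relations $H^2(X)\equiv0$ and $H^3(X)\equiv0$.

If $h^{3,0}=0$, the second holds by Lemma \ref{level}. If $h^{2,0}\le1$, the
first holds by Proposition \ref{K3}. We may therefore assume that $h^{3,0}\ge1$,
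that $h^{2,0}\ge2$, and that the Kodaira dimension $\kappa$ is $0$, $1$ or $2$.
Lemma \ref{open} allows us to replace $X$ by any smooth projective birational
model.

\vskip.1in\noindent
{\bf The case $\kappa=2$.} We may assume that the Iitaka fibration is a morphism
onto a smooth surface $Z$. Its general fiber is a curve of genus one. Proposition
\ref{fibration} and (\ref{low}) give $H^2(X)\equiv H^2(Z)\equiv0$.

\vskip.1in\noindent
{\bf The case $\kappa=1$.} The Iitaka fibration now has a curve as its base. Its
general fiber is a surface of Kodaira dimension zero, so it has $h^{2,0}\le1$ and
$q\le2$. Proposition \ref{fibration} gives $H^2(X)\equiv0$.

\vskip.1in\noindent
{\bf The case $\kappa=0$.} By the minimal model and abundance theorems for
threefolds \cite{Ko}, $X$ is birational to a projective variety $X'$ with
terminal singularities and torsion canonical class. Since $h^{3,0}\ge1$, this
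class is effective, and so $\omega_{X'}\cong\cO_{X'}$. Terminal singularities are
rational and Cohen--Macaulay. Serre duality on $X'$ therefore gives
\[ q(X)=h^1(\cO_{X'})=h^2(\cO_{X'})=h^{2,0}(X)\ge2. \]
By Kawamata's theorem \cite{Ka}, the Albanese map of a variety with $\kappa=0$ is
surjective with connected fibers. If $q(X)=3$, this map is birational, and
$H^2(X)\equiv\Lambda^2H^1(X)\equiv0$.

If $q(X)=2$, its general fiber $F$ is a curve. It is not rational, since
$\kappa\ge0$. It does not have genus $\ge2$, by Viehweg's inequality
$\kappa(X)\ge\kappa(F)+\kappa(\operatorname{Alb}X)$, see \cite{Vi}. So $F$ has
genus one, and Proposition \ref{fibration} gives
$H^2(X)\equiv H^2(\operatorname{Alb}X)\equiv0$. \eop

\subsection{Hyperk\"ahler manifolds and fourfolds - Proof of Theorem B.}
Again let $X$ be the geometric generic fiber. We must show that $H^i(X)\equiv0$
for all $i$.

\vskip.1in\noindent
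{\bf Holomorphic symplectic manifolds.} Let $H^*$ be the rational cohomology ring
of one fiber, and give $H^2$ the Beauville--Bogomolov form. We use the following
theorem of Verbitsky \cite{Ve} and Looijenga--Lunts \cite{LL}. The Lie algebra
$\mathfrak g$ generated by all the Lefschetz operators and their duals contains
$\mathfrak{so}(H^2)$. The complexification of this subalgebra contains the
operator which is $p-q$ on $H^{p,q}$. The subalgebra integrates to an action
$\rho$ of $\operatorname{Spin}(H^2)$ on $H^*$ by graded ring automorphisms,
defined over $\Q$. This action is the standard one on $H^2$, and $-1$ acts on
$H^i$ by $(-1)^i$.

We first recall why a subgroup of finite index of the monodromy group $\Gamma$
lies in the image $P$ of $\rho$. Let $N$ be the algebraic group of graded ring
automorphisms of $H^*$ which are trivial on $H^2$. It commutes with the Lefschetz
operators, hence with their duals, and hence with $\mathfrak g$. Thus
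$N(\mathbb R)$ preserves the Hodge and Lefschetz decompositions. It also acts
trivially in top degree. It therefore preserves the positive definite
Hodge--Riemann form, and so it is compact.

A subgroup of finite index of $\Gamma$ acts on $H^2$ through $SO(H^2)$, and so
lies in the $\Q$-group $NP$. This subgroup preserves a lattice, so its image in
$NP/P$ is contained in an arithmetic subgroup. Since $NP/P$ has compact real
points, that image is finite. Passing to a further model, we may assume that
$\Gamma\subset P$.

The action of $\Gamma$ on $H^i\otimes H^i$ is now obtained from its action on
$H^2$ through an algebraic representation of $SO(H^2)$. Moreover, $\Gamma$ fixes
an ample class $\ell$. Let $V$ be whichever of $H^2$ and $\ell^\perp$ has odd
dimension. Then $\Gamma$ maps into $SO(V)\subset SO(H^2)$, and $V\equiv0$ by
Proposition \ref{K3}. The representation ring of an odd special orthogonal group
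is generated by the exterior powers of the standard representation. So
$H^i(X)\otimes H^i(X)\equiv0$, and Lemma \ref{formal} gives $H^i(X)\equiv0$.

\vskip.1in\noindent
{\bf Fourfolds with trivial canonical bundle.} By (\ref{low}) it suffices to
treat $H^2$ and $H^3$.

Suppose first that $q=0$. Serre duality gives $h^{3,0}=q=0$, so
$H^3(X)\equiv0$. It also gives $\chi(\cO_X)=2+h^{2,0}>0$. By the decomposition
theorem \cite{Be}, $X$ has a finite \'etale cover which is a Calabi--Yau
fourfold, an irreducible symplectic fourfold, or a product of two K3 surfaces.
These have $\chi(\cO)=2$, $3$ and $4$ respectively, and $\chi(\cO)$ is
multiplicative in \'etale covers. So either $h^{2,0}(X)\le1$, or $X$ is itself a
product of two K3 surfaces. In both cases Proposition \ref{K3} gives
$H^2(X)\equiv0$.

Suppose next that $q>0$. By the same decomposition theorem,
$A=\operatorname{Aut}^0(X)$ is an abelian variety, and
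$A\lra\operatorname{Alb}X$ is an isogeny. Let $G$ be its kernel, and let $F$ be a
fiber of the Albanese map. Then $F$ is smooth and connected, of dimension at most
$3$, with trivial canonical bundle. We have $X=(A\times F)/G$, where $G$ acts on
$A$ by translations. Therefore
\[ H^*(X)=\Lambda^\bullet H^1(A)\otimes H^*(F)^G. \]
Let $Y$ be a resolution of $F/G$. The pure Hodge structure $H^i(F)^G=H^i(F/G)$
injects into $H^i(Y)$. The two have the same $(i,0)$ part, because quotient
singularities are rational. By Lemma \ref{level}, $H^i(F)^G\equiv H^i(Y)$ for
$i\le3$. Finally $\kappa(Y)\le\kappa(F)=0$. So $H^i(Y)\equiv0$, by the proof of
Theorem \ref{A} if $\dim Y=3$ and by (\ref{low}) otherwise. The displayed formula
now gives $H^2(X)\equiv H^3(X)\equiv0$.

\vskip.1in\noindent
{\bf Uniruled fourfolds.} Again only $H^2$ and $H^3$ need to be treated. By Lemma
\ref{open}, we may assume that the maximal rationally connected fibration is a
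morphism $X\lra Z$ onto a smooth projective variety of dimension at most $3$. Its
general fiber is rationally connected, so every holomorphic form on $X$ is pulled
back from $Z$. Lemma \ref{level} gives $H^i(X)\equiv H^i(Z)$ for $i\le3$. The
latter is $\equiv0$, by (\ref{low}) or by the proof of Theorem \ref{A}. \eop

\subsection{Semiorthogonal components - Proof of Theorem C.}\label{nc}
We return to the family $f:\mathcal X\lra U$ itself, and let $n$ be its relative
dimension. The projection of $D^b(\mathcal X)$ onto $\mathcal A$ is given by a
kernel $\mathcal P\in D^b(\mathcal X\times_U\mathcal X)$, which satisfies
$\mathcal P\circ\mathcal P\cong\mathcal P$ under convolution; see \cite{Ku2}.

The complex $HH(\mathcal A/U)$ is the categorical trace of the identity functor
of $\mathcal A$; see \cite[\S3]{P}, and \cite{Ku1} for the absolute case. The
identity is the inclusion followed by the projection, and traces are invariant
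under cyclic permutation. Thus, with $\Delta$ the relative diagonal,
\[ HH(\mathcal A/U)\cong Rf_*L\Delta^*\mathcal P. \]

Let $B=\CH(\mathcal X\times_U\mathcal X)$ be the algebra of relative
correspondences, with product
\[ a\circ b=p_{13*}(p_{12}^*b\cdot p_{23}^*a). \]
It is graded by $B_j=\CH^{n+j}$. Define $\tau:B\lra\CH(U)$ by
$\tau(a)=f_*\Delta^*a$, so that $\tau(B_j)\subset\CH^j(U)$. By base change,
$\tau(a\circ b)$ is the push forward to $U$ of the intersection of $b$ with the
transpose of $a$. Hence $\tau(a\circ b)=\tau(b\circ a)$.

Let $t$ be the square root, with constant term $1$, of the Todd class of the
relative tangent bundle. Put
\[ e=\ch(\mathcal P)\cdot p_1^*t\cdot p_2^*t\in B. \]
Applying Grothendieck--Riemann--Roch to $p_{13}$ and to $f$, we obtain
\[ e\circ e=e, \qquad \ch HH(\mathcal A/U)=\tau(e). \]

The idempotent $e$ need not be homogeneous. To deal with this we use the
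classical fact that the derivative of an idempotent has trace zero. Let $D$ be
the derivation of $B$ which is multiplication by $j$ on $B_j$. Then
\[ De=De\circ e+e\circ De. \]
Multiplying by $e$ on both sides gives $e\circ De\circ e=0$. Consequently
\[ \tau(De)=2\,\tau(e\circ De)=2\,\tau(e\circ De\circ e)=0. \]
The component of $\tau(De)$ in $\CH^j(U)$ is $j\cdot\ch_jHH(\mathcal A/U)$, and
the theorem follows. \eop

\begin{rem}
{\rm The last computation applies to every idempotent of $B$. The semiorthogonal
decomposition is needed to identify $\tau(e)$ with the Chern character of the
summand which $e$ cuts out. We do not know this identification for an arbitrary
idempotent. So algebraic K\"unneth projectors alone would not let this argument
settle the remaining cases of Esnault's conjecture.}
\end{rem}

\end{document}
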